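\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle\, #1 \,\rangle}
\newcommand{\Prob}{\mathrm{Prob}}
\begin{document}
\title{Relaxation of an Entire Layer in the q--model for Granular Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the joint distribution of all the forces in a layer of the q--model
approaches the stationary state. For the uniform $q$ distribution, and for every other
Dirichlet distribution, we prove that the relative entropy per bead at depth $l$ decays as
$l^{(1-d)/2}$ in any dimension $d$. The amplitude is found exactly, as a polylogarithm of
the fluctuations of the load. It follows that any $o(l^{(d-1)/2})$ beads are jointly
stationary in total variation, and that for a generic load this number is optimal. For a fixed
number of beads we also derive the slowest mode, with its amplitude, for an arbitrary
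non--critical $q$ distribution.
\end{abstract}

\section{Introduction} \label{intro}

Deep inside a bead pack the forces have forgotten how the load was applied. The q--model of
Liu et al.\ \cite{liu} is simple enough that one can ask precisely how much a layer still
remembers at a given depth. In this paper we compute that amount.

We take the layers infinite and label their beads by $i\in\mathbb{Z}^D$, with $D=d-1\geq1$.
Bead $i$ rests on $z$ beads $i+\alpha$ of the next layer, where the differences
$\alpha-\alpha'$ generate $\mathbb{Z}^D$. The triangular packing has $\alpha=0,1$ and the
fcc packing has $\alpha=(0,0),(1,0),(0,1)$. The forces propagate as
\begin{equation} \label{a1}
f^{(l+1)}_j=\sum_\alpha q^\alpha_{j-\alpha}\,f^{(l)}_{j-\alpha},\qquad
q_i^\alpha\geq0,\qquad \sum_\alpha q^\alpha_i=1 .
\end{equation}
Every bead in every layer draws its fractions independently from the same distribution, with
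averages $\bar q^\alpha>0$. We exclude the critical case, in which a bead always passes its whole
force to one neighbor. A special role is played by the Dirichlet distributions, with density
proportional to $\prod_\alpha(q^\alpha)^{\kappa_\alpha-1}$, $\kappa_\alpha>0$. The uniform
distribution has $\kappa_\alpha=1$. These have the stationary product state \cite{cop,svl2}
\begin{equation} \label{a2}
P^*(\vec f)=\prod_i \frac{\kappa^\kappa}{\Gamma(\kappa)}\,f_i^{\kappa-1}e^{-\kappa f_i},
\qquad \kappa=\sum_\alpha\kappa_\alpha .
\end{equation}

The load $f_i=f_i^{(0)}$ is independent of the $q$'s and translation invariant, with
$\av{f_i}=1$. It is short--ranged: the forces in two sets at a distance larger than some $R$
(in the maximum norm) are independent. We assume that $f_i$ has all positive moments and some
negative moment. The flat load $f_i=1$ is allowed. We write
\begin{equation} \label{a3}
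A_n=\av{f_0f_n}-1,\qquad \sigma^2=\sum_nA_n .
\end{equation}
The lattice enters through
\begin{equation} \label{a4}
\lambda(k)=\sum_\alpha\bar q^\alpha e^{\mathrm{i}k\cdot\alpha},\qquad
\omega_l=\int_k|\lambda|^{2l}\simeq\frac{(4\pi l)^{(1-d)/2}}{\sqrt{\det\Sigma}} .
\end{equation}
Here $\int_k$ is the normalized integral over $[-\pi,\pi]^D$, $\Sigma$ is the covariance matrix of
$\alpha$ under the weights $\bar q^\alpha$, and $\simeq$ means that the ratio tends to 1.

The relaxation of second moments was computed in \cite{raj,lew}. For the uniform $q$
distribution, Snoeijer and van Leeuwen \cite{svl} obtained the power $l^{(1-d)/2}$ of the second
moments in any dimension. They constructed a special solution with this decay, the slowest mode,
and argued, with support from simulations, that it governs the single--site distribution for any
short--ranged load. They left the slow modes for general $q$ distributions open.
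For the related potlatch process, Banerjee and Burdzy \cite{bb} proved a Wasserstein bound of
order $t^{-D/4}$ for local observables. These convergence results concern a fixed number of
sites. Sharp results for a whole configuration have been obtained for the exclusion process on a
torus \cite{hks,chen}, at times beyond the square of its width. At earlier times the entropy
deficit of conserving dynamics has been studied by an expansion to second order \cite{lzc}.

Our main result concerns the entire layer, for Dirichlet $q$ distributions. Let
$H_\Lambda=\int P_l\log(P_l/P^*)$, where $P_l$ and $P^*$ are the distributions of the forces in a
finite set $\Lambda$ at depth $l$ and in the state (\ref{a2}). Let $s_l$ be the limit of
$H_\Lambda/|\Lambda|$ for large cubes, and put $a=\kappa\sigma^2-1\geq-1$. We will prove that
$s_l$ exists and that, for some $\epsilon>0$,
\begin{equation} \label{a5}
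s_l=\frac12\int_k\Big[\,a|\lambda|^{2l}-\log\big(1+a|\lambda|^{2l}\big)\Big]
+O(\omega_l\,l^{-\epsilon}).
\end{equation}
In terms of the polylogarithm this gives
\begin{equation} \label{a6}
\lim_{l\to\infty}\ (4\pi l)^{(d-1)/2}\,s_l=
\frac{a+\mathrm{Li}_{(d+1)/2}(-a)}{2\sqrt{\det\Sigma}},
\end{equation}
which is positive unless $a=0$. To our knowledge neither the power nor the amplitude of $s_l$ has
been established before.

Sections \ref{resp}--\ref{mode} hold for arbitrary $q$ distributions. There we analyze the response
of one bead to the load and use it to find the slowest mode, Eq.\ (\ref{d2}). From Section
\ref{rev} on, the $q$ distribution is of Dirichlet type. We express $s_l$ through an
estimation problem for tracer particles, reduce that problem to a linear equation and solve it.
One estimate is placed in the Appendix.

Throughout, $l$ is large, $\omega=\omega_l$, and $C$ and $\epsilon$ are positive constants which
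may change from line to line. We write $\|X\|_r=\av{|X|^r}^{1/r}$, and $|u|$ for the Euclidean
norm of a vector. For martingale differences and $r\geq2$, Burkholder's inequality gives
$\|\sum X_n\|_r^2\leq C\sum\|X_n\|_r^2$. Applied on sublattices of spacing $R+1$ it yields
\begin{equation} \label{a7}
\|u\cdot X\|_r\leq C\,|u|\,\|X_0\|_r
\end{equation}
for any centered, translation invariant field $X$ of range $R$.

\section{Diffusion of the response} \label{resp}

In matrix form (\ref{a1}) reads $f^{(l)}=fK$, with $K=Q_1\cdots Q_l$ and
$Q_n(i,i+\alpha)=q_i^\alpha$. The rows of $K$ add up to 1. We define the response of bead 0 and the
column sums as
\begin{equation} \label{b1}
w_i=K(i,0),\qquad Z_j=\sum_iK(i,j),\qquad Z=Z_0 .
\end{equation}
The average $\bar w=\av{w}$ is a probability vector with $|\bar w|^2=\omega$. We will show that
$w$ is close to $Z\bar w$.

To compare different depths we add layers on top, so that $w^{(n+1)}=Qw^{(n)}$ with a fresh $Q$.
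Let $\bar Q=\av{Q}$ and $\xi^{(n)}=(Q-\bar Q)w^{(n)}$. Given the layers already present, the
components of $\xi^{(n)}$ are independent and centered. With $e_n=\av{|\xi^{(n)}|^2}$, the Fourier
transform $\tilde w(k)=\sum_iw_ie^{-\mathrm{i}k\cdot i}$ therefore obeys
\begin{equation} \label{b2}
W_l(k)\equiv\av{|\tilde w^{(l)}(k)|^2}=|\lambda|^{2l}+\sum_{n<l}e_n|\lambda|^{2(l-1-n)} .
\end{equation}
Parseval's relation gives $e_n=\int_kVW_n$, with
\begin{equation} \label{b3}
V(k)=\Big\langle\,\Big|\sum_\alpha(q^\alpha-\bar q^\alpha)e^{\mathrm{i}k\cdot\alpha}\Big|^2
\,\Big\rangle
=1-|\lambda|^2-\sum_{\alpha,\alpha'}\av{q^\alpha q^{\alpha'}}\,[1-\cos k\cdot(\alpha-\alpha')].
\end{equation}
So, as for the potlatch process \cite{bb}, we meet a renewal equation,
$e_l=u_l+\sum_{n<l}e_nu_{l-1-n}$, where $u_n=\int_kV|\lambda|^{2n}$. Its solution is
\begin{equation} \label{b4}
e_l=\sum_{M\geq1}\ \sum_{n_1+\cdots+n_M=l+1-M}u_{n_1}\cdots u_{n_M}.
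\end{equation}
Since the $q$ distribution is not critical, (\ref{b3}) shows that
\begin{equation} \label{b5}
\gamma\equiv\sum_nu_n=\int_k\frac{V}{1-|\lambda|^2}<1 .
\end{equation}
Our assumption on the $\alpha$'s gives $k^2/C\leq1-|\lambda|^2\leq Ck^2$, and hence
$u_n\leq C(n+1)^{-D/2-1}$. In the $M$th term of (\ref{b4}) some index has $n+1\geq(l+1)/M$. That
term is thus at most $CM^{D/2+2}\gamma^{M-1}(l+1)^{-D/2-1}$. Summing over $M$ and using (\ref{b2})
we get
\begin{equation} \label{b6}
e_l\leq C(l+1)^{-D/2-1},\qquad\av{|w|^2}\leq C\omega .
\end{equation}

The sums $Z^{(n)}$ form a martingale whose second moments $W_n(0)$ increase to $1/(1-\gamma)$.
Hence each $Z_j^{(n)}$ converges in mean square to a limit $h_j$. Passing to the limit in
(\ref{a1}) shows that the distribution of $h$ is stationary. This is the usual construction of
the stationary state \cite{ls,rs}.

Now take $n_0=\lfloor l^{2/5}\rfloor$ and split
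\begin{equation} \label{b7}
w^{(l)}=\bar Q^{\,l-n_0}w^{(n_0)}+\sum_{n_0\leq n<l}\bar Q^{\,l-1-n}\xi^{(n)} .
\end{equation}
The sum has mean square norm $\sum e_n\omega_{l-1-n}\leq C\omega n_0^{-1/2}$. The vector
$w^{(n_0)}$ is non--negative and supported within a distance $Cn_0$ of the origin, so
$|\tilde w^{(n_0)}-Z^{(n_0)}\lambda^{n_0}|\leq CZ^{(n_0)}n_0|k|$. The first term of (\ref{b7})
therefore differs from $Z^{(n_0)}\bar w$ by at most $C\omega n_0^2/l$ in mean square norm. Finally
$\av{(Z^{(l)}-Z^{(n_0)})^2}\leq Cn_0^{-1/2}$. Together these give
\begin{equation} \label{b8}
\av{|w-Z\bar w|^2}\leq C\,\omega\,l^{-1/5}.
\end{equation}
Factorizations of this kind are known as local limit theorems for random walks in a
space--time random environment; see \cite{br,bhl} and the references there.

\section{Correlations at finite depth} \label{corr}

For a vector $\psi$ of finite support, iteration of (\ref{a1}) gives
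\begin{equation} \label{c1}
\psi\cdot(f^{(l)}-1)=(\bar Q^{\,l}\psi)\cdot(f-1)
+\sum_{n<l}\sum_if_i^{(n)}\,\big[(Q_{n+1}-\bar Q)\,\bar Q^{\,l-1-n}\psi\big]_i .
\end{equation}
The terms of the double sum, ordered by layer, are martingale differences. So the structure
factor $S_l(k)$, the Fourier transform of the covariance of $f^{(l)}$, equals
\[
S_l=|\lambda|^{2l}S_0+V\sum_{n<l}\av{(f_0^{(n)})^2}\,|\lambda|^{2(l-1-n)} .
\]
By (\ref{b6}) we have $\av{(f_0^{(n)})^2}=W_n(0)+\int_kS_0W_n=1/(1-\gamma)+O(\omega_n)$. For the
error we use $V|\lambda|^{2(l-1-n)}\leq C/l$ when $n\leq l/2$, and
$V\sum_n|\lambda|^{2(l-1-n)}\leq1$ for the other $n$. Uniformly in $k\neq0$ this leads to
\begin{equation} \label{c2}
S_l=S^*+|\lambda|^{2l}(S_0-S^*)+O(l^{-1/2}),\qquad S^*=\frac{V}{(1-\gamma)(1-|\lambda|^2)} .
\end{equation}
Taking the flat load and $l\to\infty$, we see that the bounded function $S^*$ is the structure
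factor of $h$.

We also need control beyond second moments. For any vector $\varphi$,
\[
[(Q-\bar Q)\varphi]_i^2\leq C\sum_\alpha\bar q^\alpha\big(\varphi_{i+\alpha}-[\bar Q\varphi]_i\big)^2 .
\]
The right hand side is not random, and its sum over $i$ is $C(|\varphi|^2-|\bar Q\varphi|^2)$. Hence
the squared maxima of the brackets in (\ref{c1}) add up to at most $C|\psi|^2$. Take the flat load,
for which the $(f_i^{(n)})^2$ are uniformly integrable, and split each $f_i^{(n)}$ in (\ref{c1})
according to whether it exceeds a level $M$. By Burkholder's inequality the bounded part has
$\|\cdot\|_4\leq CM|\psi|$. The other part has $\|\cdot\|_2=o(1)|\psi|$ as $M\to\infty$, uniformly
in $l$ and $\psi$. Letting $l\to\infty$, we conclude that the variables
$[\psi\cdot(h-1)]^2/|\psi|^2$ are uniformly integrable.

\section{The slowest mode for general $q$} \label{mode}

Let $\phi$ be a function of a fixed finite set of forces, with bounded second and third
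derivatives. We treat two loads in parallel, the given one and a stationary one. Both have mean 1
and a bounded structure factor. For both, $Y=\bar w\cdot(f-1)$ is independent of $K$ and $Y^2/\omega$
is uniformly integrable, by (\ref{a7}) and by Section \ref{corr} respectively.

Write $f_j^{(l)}=Z_j+X_j$. Given $K$, the $X_j$ are centered. A fixed translation changes $\bar w$ by
$O(\sqrt{\omega/l})$ in norm, so (\ref{b8}) gives $\|X_j-Z_jY\|_2=o(\sqrt\omega)$. In
particular $X_j^2/\omega$ is uniformly integrable. We expand $\phi$ around $\vec Z$. The linear
term averages to zero, and the remainder, bounded by $C\min(|X|^2,|X|^3)$, averages to
$o(\omega)$. Since $Z_j\to h_j$ in mean square,
\begin{equation} \label{d1}
\av{\phi(f^{(l)})}=\av{\phi(\vec Z)}
+\frac12\av{Y^2}\sum_{j,j'}\av{h_jh_{j'}\,\partial_j\partial_{j'}\phi(h)}+o(\omega).
\end{equation}

For the given load, $\av{Y^2}=\int_kS_0|\lambda|^{2l}=[\sigma^2+o(1)]\,\omega$. For the stationary
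load we use that, at small $k$, the ratio $V/(1-|\lambda|^2)$ approaches
$(k\cdot\Sigma_qk)/(k\cdot\Sigma k)$, where $\Sigma_q$ is the covariance matrix of the random vector
$\sum_\alpha q^\alpha\alpha$. Its average with the weight $e^{-lk\cdot\Sigma k}$ is
$\mathrm{tr}(\Sigma^{-1}\Sigma_q)/D$. When we subtract the two versions of (\ref{d1}), the unknown
first term drops out and we are left with
\begin{equation} \label{d2}
\av{\phi(f^{(l)})}-\av{\phi(h)}=\frac{\sigma^2-\sigma_*^2}{2}\;\omega_l\;
\frac{d^2}{dx^2}\av{\phi(xh)}\Big|_{x=1}+o(\omega_l),
\end{equation}
where
\begin{equation} \label{d3}
\sigma_*^2=\frac{\mathrm{tr}(\Sigma^{-1}\Sigma_q)}{(d-1)(1-\gamma)} .
\end{equation}
Thus for every non--critical $q$ distribution, the slowest mode is the second derivative of the
stationary state with respect to the scale of the forces.

Dirichlet distributions have $V=(1-|\lambda|^2)/(\kappa+1)$, so that $S^*=\sigma_*^2=1/\kappa$. For
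the uniform one and $\phi=e^{-sf_0}$, the right hand side of (\ref{d2}) is
\[
\tfrac12(z+1)\,a\,\omega_l\,\Big(\frac{z}{z+s}\Big)^z\Big(\frac{s}{z+s}\Big)^2+o(\omega_l).
\]
This is the mode of \cite{svl}, now shown to govern all our loads. For a flat load on the
triangular packing the prefactor becomes $-3/(2\sqrt{\pi l})$, in agreement with that paper.

\section{Reversal of the product state} \label{rev}

From here on the $q$ distribution is of Dirichlet type. The entropy is sensitive to small forces,
so we need a version of (\ref{b8}) for the normalized response $p=w/Z$.

Let the load $h$ have the distribution (\ref{a2}). The contact forces $h_iq_i^\alpha$ are then
independent gamma variables with shapes $\kappa_\alpha$. Grouping them by the receiving bead shows
that $h^{(1)}$ again has the distribution (\ref{a2}). It also shows that the vectors of ratios
$h_{j-\alpha}q^\alpha_{j-\alpha}/h^{(1)}_j$ are Dirichlet distributed, independently of each other
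and of $h^{(1)}$. This is the familiar time reversal of Dirichlet environments \cite{st}. By
iteration, $h_iK(i,j)/h_j^{(l)}$ is the transmission from $j$ to $i$ in a q--model with displacements
$-\alpha$.

In a translation invariant average, a sum over $j$ at fixed $i$ equals the sum over $i$ at fixed
$j$. We will make this exchange several times. Here it turns (\ref{b6}) for the reversed model into
$\sum_i\av{w_i^2h_i^2/(w\cdot h)^2}\leq C\omega$. Jensen's inequality gives
\[
\av{h_i^2/(w\cdot h)^2\mid w}\geq\exp\big(2\av{\log h_i}-2\log Z\big),
\]
so that $\av{|p|^2}\leq C\omega$. Next we write $Z|p-\bar w|^2=|w-Z\bar w|\,|p-\bar w|$ and apply
the Schwarz inequality with (\ref{b8}). This gives the first of the bounds
\begin{equation} \label{e1}
\av{Z|p-\bar w|^2}\leq C\omega\,l^{-1/10},\qquad\av{Z|p|^2}\leq C\omega,\qquad
\av{Z|p|^3}\leq C\omega\,l^{-1/10}.
\end{equation}
The other two follow from it. For the third, note that $|p|\leq1$ implies
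$|p|^3\leq8\omega^{3/2}+4|p-\bar w|^2$.

Two more properties will be used. If $X$ is a translation invariant field of range $R$,
independent of $K$, with mean 1 and bounded moments, then by (\ref{a7})
\begin{equation} \label{e2}
\Prob\,(\,p\cdot X<1/2\mid K\,)\leq C_r|p|^r,\qquad r\geq2 .
\end{equation}
Further, $f_0^{(l)}=Z\,p\cdot f$ and $Z=\av{w\cdot h\mid w}$. Two applications of Jensen's
inequality give, at every depth,
\begin{equation} \label{e3}
\av{(f_0^{(l)})^r}\leq\av{h_0^r}\av{f_0^r},\qquad r\geq1\ \mbox{ or }\ r<0 .
\end{equation}

\section{Entropy and tracer particles} \label{tracer}

We probe the forces with tracers of density $c>0$. Given the load, we put independent Poisson
numbers $\eta_i$ of tracers, with means $cf_i$, on the top beads. They move down independently,
using the $q$'s as jump probabilities. A prime will refer to layer $l$. Given $f$ and the $q$'s, the
counts $\eta'_j$ are independent Poisson variables with means $cf'_j$. In every layer we define
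\begin{equation} \label{f1}
m_i=\frac{\kappa+\eta_i}{\kappa+c},\qquad\nu_i=\eta_i-cf_i,\qquad
\rho_i=f_i-m_i=\frac{\kappa(f_i-1)-\nu_i}{\kappa+c}.
\end{equation}
In the state (\ref{a2}), $m_i$ is the average of $f_i$ given the counts in that layer. We denote
the true conditional average, given all counts in layer $l$, by a hat: $\hat X=\av{X\mid\eta'}$.

The entropy is the accumulated mismatch between the two estimates $\hat f'_0$ and $m'_0$. With
$L(x,y)=x\log(x/y)-x+y$ one has
\begin{equation} \label{f2}
s_l=\int_0^\infty dc\,J_l(c),\qquad J_l(c)=\av{L(\hat f'_0,m'_0)}.
\end{equation}
This is a lattice version of the relation of Atar and Weissman \cite{aw,jvw}. Since we need it
for an infinite layer, we include the derivation.

Let $\mu_c(\eta)$ be the distribution of the counts in a finite set $\Lambda$ of layer $l$, and let
$E_j(\eta)$ be the average of $f'_j$ given these counts. The form of the Poisson weights gives
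\[
(\eta_j+1)\,\mu_c(\eta+\delta_j)=cE_j\,\mu_c(\eta),\qquad
\partial_c\mu_c=\sum_{j\in\Lambda}(\eta_j/c-E_j)\,\mu_c ,
\]
where $\delta_j$ adds one tracer at $j$. The stationary distribution $\mu_c^*$ obeys the same
relations with $m'_j$ in place of $E_j$. The variables $\eta'_j/c$, $E_j$ and $m'_j$ all have mean 1
under $\mu_c$. A summation by parts then yields
\begin{equation} \label{f3}
\frac{d}{dc}\sum_\eta\mu_c\log\frac{\mu_c}{\mu_c^*}
=\sum_{j\in\Lambda}\av{E_j\log(E_j/m'_j)}=\sum_{j\in\Lambda}\av{L(E_j,m'_j)} .
\end{equation}
The sums converge absolutely, because $|\log\mu_c|$ and $|\log\mu_c^*|$ are at most $C(1+|\eta|^2)$,
locally uniformly in $c$. By convexity, the entropy of the counts is at most
$c\sum_j\av{L(f'_j,h_j)}$, with an independent stationary $h$, so it vanishes as $c\to0$. As
$c\to\infty$ it tends to $H_\Lambda$. Indeed it never exceeds $H_\Lambda$, while $\eta'/c\to f'$
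in distribution and relative entropy is lower semicontinuous. So $H_\Lambda$ is the integral of
(\ref{f3}) over $c$.

As $L$ is convex, each term of (\ref{f3}) increases with $\Lambda$ and is at most $J_l(c)$. By
martingale convergence and Fatou's lemma it tends to $J_l(c)$ when the distance from $j$ to the
complement of $\Lambda$ diverges. Monotone convergence now proves that $s_l$ exists and is given by
(\ref{f2}). We have also obtained
\begin{equation} \label{f4}
H_\Lambda\leq|\Lambda|\,s_l\qquad\mbox{for every finite set }\Lambda .
\end{equation}

\section{Propagation of the mismatch} \label{mis}

From now on all constants are independent of $c$, and we put $b=1+c$. In every layer,
(\ref{e3}) and the Poisson moments give
\begin{equation} \label{g1}
\|m_i\|_r\leq C,\qquad\|\nu_i\|_r\leq Cb^{1/2},\qquad
\|\rho_i\|_r+\|\rho_i/\sqrt{m_i}\,\|_r\leq Cb^{-1/2}.
\end{equation}
The last bound uses that $\nu_i/\sqrt{\kappa+\eta_i}$ has bounded moments. This holds since the
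probability for a Poisson variable to fall below half its mean is exponentially small in that mean.

The key step is an exact transmission law for $m$. Let $\mathcal F$ stand for the load together
with all tracer trajectories. Suppose that $\eta^\alpha$ of the $\eta$ tracers on a bead leave in the
direction $\alpha$. Bayes' rule multiplies the density of the fractions of that bead by
$\prod_\alpha(q^\alpha)^{\eta^\alpha}$. So given $\mathcal F$ the beads are still independent, with
Dirichlet parameters $\kappa_\alpha+\eta^\alpha$, and
\[
(\kappa+\eta)\av{q^\alpha\mid\mathcal F}=\kappa_\alpha+\eta^\alpha .
\]
Summed over the contacts that enter a bead of the next layer, the right hand side gives $\kappa$
plus the count on that bead. Thus $m$ is transmitted exactly by the conditionally averaged $q$'s.
Multiplying over the layers we find
\begin{equation} \label{g2}
\av{w\cdot m\mid\mathcal F}=m'_0,\qquad\mbox{and hence}\qquad\hat\rho'_0=\av{w\cdot\rho\mid\eta'}.
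\end{equation}

We compare $w\cdot\rho$ with the smooth field $U_j=\sum_i\bar w_{i-j}\rho_i$. Put
$\Omega=\omega/b$. By (\ref{a7}),
\begin{equation} \label{g3}
\|U_0\|_r\leq C\Omega^{1/2},\qquad\|U_j-U_0\|_r\leq C|j|\,l^{-1/2}\,\Omega^{1/2},
\end{equation}
and the same then holds for $\hat U$. We call $X$ {\it negligible} if
$\|X\|_2\leq C\Omega^{1/2}l^{-\epsilon}$, and we write $\doteq$ for equality up to a negligible term.
Consider
\[
\Delta=w\cdot\rho-U_0\;w\cdot m=(w-Z\bar w)\cdot\rho-U_0\;w\cdot(m-1).
\]
Since $U_0$ is determined by $\mathcal F$, (\ref{g2}) gives $\hat\Delta=\hat\rho'_0-m'_0\hat U_0$. The
second form of $\Delta$ and (\ref{a7}) give
\begin{equation} \label{g4}
\av{\Delta^2\mid K}\leq Cb^{-1}Z^2\big(|p-\bar w|^2+\omega|p|^2\big).
\end{equation}
By (\ref{b6}) and (\ref{b8}), $\Delta$ is negligible, and so $\hat\rho'\doteq m'\hat U$.

We also need to bound $\Delta^2/(w\cdot m)$. When $p\cdot m\geq1/2$ it is at most $2\Delta^2/Z$, which
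is controlled by (\ref{g4}) and (\ref{e1}). When $p\cdot m<1/2$, the Schwarz inequality bounds it by
$Z\,[\,2\sum_ip_i\rho_i^2/m_i+U_0^2\,]$. Given $K$, this bracket has $\|\cdot\|_2\leq C/b$, and the
event has probability at most $C|p|^6$ by (\ref{e2}). Its contribution is thus at most
$C\av{Z|p|^3}/b$. The conditional Schwarz inequality and (\ref{g2}) now give, for
$v=\hat\rho'_0/m'_0$,
\begin{equation} \label{g5}
\av{m'_0(v-\hat U_0)^2}=\av{\hat\Delta^2/m'_0}\leq\av{\Delta^2/(w\cdot m)}\leq C\Omega\,l^{-\epsilon}.
\end{equation}
We have $J_l=\av{m'_0L(1+v,1)}$, and
\[
|L(1+v,1)-v^2/2|\leq C\min(v^2,|v|^3)\leq C\big[\,|\hat U_0|^3+(v-\hat U_0)^2\,\big].
\]
So (\ref{g3}) and (\ref{g5}) lead to $J_l=\frac12\av{m'_0\hat U_0^2}+O(\Omega l^{-\epsilon})$.

The factor $m'$ can be averaged out, because $\hat U$ varies slowly. With $t=c/(\kappa+c)$ and
$\tau(k)=a|\lambda|^{2l}$, Eq.\ (\ref{c2}) shows that $m'$ has the bounded structure factor
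\begin{equation} \label{g6}
\frac{c+c^2S_l}{(\kappa+c)^2}=\frac{t}{\kappa}\,(1+t\tau)+O(l^{-1/2}).
\end{equation}
Let $\mathcal M$ be the average over a cube of radius $l^{1/4}$. Then
$\|\mathcal M(m'-1)\|_2\leq Cl^{-1/8}$, and interpolation with (\ref{g1}) gives
$\|\mathcal M(m'-1)\|_4\leq Cl^{-\epsilon}$. By (\ref{g3}) we may replace $\hat U_j$ by $\hat U_0$
inside the cube. Therefore $\mathcal M[(m'-1)\hat U]\doteq0$, and
$\av{(m'_0-1)\hat U_0^2}=\av{\mathcal M[(m'-1)\hat U^2]}=O(\Omega l^{-\epsilon})$.

Let $T$ be the convolution with Fourier multiplier $|\lambda|^{2l}$. A convolution multiplies the norm
$\|\cdot\|_2$ of a translation invariant field by at most the maximum modulus of its multiplier. For
$T$ this is 1, and for $T(1-\mathcal M)$ it is $O(l^{-1/4})$. Hence $T[(m'-1)\hat U]\doteq0$. The
outcome of this section is
\begin{equation} \label{g7}
J_l(c)=\tfrac12\av{\hat U_0^2}+O(\Omega\,l^{-\epsilon}),\qquad T\hat\rho'\doteq T\hat U .
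\end{equation}

\section{A closed equation} \label{closed}

The field $\hat U$ is an unknown nonlinear function of the counts. By (\ref{f1}),
\begin{equation} \label{h1}
(\kappa+c)\,\hat U_0=\kappa\;\bar w\cdot(\hat f-1)-\bar w\cdot\hat\nu .
\end{equation}
We will express both terms through quantities of layer $l$, starting with the second.

Given $f$, the $q$'s and $\eta'$, a tracer found at $j$ came from $i$ with probability
$f_iK(i,j)/f'_j$. Let $p^j_i=K(i,j)/Z_j$. Then
\[
\av{\bar w\cdot\nu\mid f,q,\eta'}=\sum_jX_j\nu'_j,\qquad
X_j=\frac{\sum_ip^j_if_i\bar w_i}{p^j\cdot f},
\]
where we used $\sum_jX_jf'_j=\bar w\cdot f$. The kernel of $T$ is $T_j=\sum_i\bar w_{i-j}\bar w_i$.
Given $f$ and the $q$'s, the $\nu'_j$ are independent and centered, with variances $cf'_j$. Therefore
\[
\|\bar w\cdot\hat\nu-(T\hat\nu')_0\|_2^2\leq c\sum_j\av{f'_j(X_j-T_j)^2}.
\]
We pass from $X_j$ to $T_j$ via $Y_j=p^j\cdot\bar w$. Averaging over $f$ and using Jensen's inequality
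with the weights $\bar w_i$, we have
\[
\sum_j\av{f'_j(Y_j-T_j)^2}\leq\sum_i\bar w_i\sum_j\av{Z_j(p^j_i-\bar w_{i-j})^2}
=\av{Z|p-\bar w|^2}.
\]
The other difference is
\[
f'_j(X_j-Y_j)^2=\frac{Z_j}{p^j\cdot f}\Big[\sum_ip^j_if_i\,(\bar w_i-Y_j)\Big]^2 .
\]
When $p^j\cdot f\geq1/2$ we replace $f_i$ in the bracket by $f_i-1$, which does not change it, and use
(\ref{a7}) together with $p_i^j\leq|p^j|$. Otherwise we bound the expression by
$Z_j\sum_ip^j_if_i(\bar w_i-Y_j)^2$ and use (\ref{e2}) with $r=2$. In both cases the contribution to
the average over $f$ is at most $CZ_j|p^j|\sum_ip^j_i\bar w_i^2$. Averaged over $K$ and summed over
$j$, this equals $C\omega\av{|w|}\leq C\omega^{3/2}$. With (\ref{e1}) we obtain
\begin{equation} \label{h2}
\|\bar w\cdot\hat\nu-(T\hat\nu')_0\|_2^2\leq C\,c\,\omega\,l^{-\epsilon}.
\end{equation}

For the first term of (\ref{h1}) we use an approximate integration by parts, as in Stein's method
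\cite{stein}. Let $G$ be a function of finitely many $\eta'_j$, with $|G|\leq1$, and let $\bar G(y)$ be
its average over Poisson counts with means $cy_j$. The derivative $\partial_j\bar G$ is the Poisson
average of $G\,(\eta'_j-cy_j)/y_j$, and also that of $c\,[G(\eta'+\delta_j)-G(\eta')]$. So the
derivative along a non--negative vector $u$ obeys
\begin{equation} \label{h3}
|\partial_u\bar G|\leq\Big(c\sum_ju_j^2/y_j\Big)^{1/2},\qquad|\partial_u\bar G|\leq2c\sum_ju_j .
\end{equation}
For a second derivative we write each count as the sum of two independent ones with half the mean,
and let one derivative act on each. For any set $\mathcal W$ of sites this gives
$|\partial_u\partial_{u'}\bar G|\leq\mathcal N(u)\,\mathcal N(u')$, with
\[
\mathcal N(u)=\Big(2c\sum_{j\notin\mathcal W}u_j^2/y_j\Big)^{1/2}+2c\sum_{j\in\mathcal W}u_j .
\]

We apply this to $g(f)=\av{G\mid f}$, which is the average of $\bar G(fK)$ over $K$. Let $B$ be the
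cube $|i|_\infty\leq2R$ in the top layer. Take for $\mathcal W$ the set of $j$ with
$\sum_{i\notin B}p^j_if_i<1/2$. Given $K$, a site $j$ belongs to $\mathcal W$ with probability at most
$C|p^j|^4$. This follows from (\ref{a7}) if $\sum_{i\in B}p_i^j\leq1/4$, and otherwise $|p^j|$ is
bounded from below. For $j\notin\mathcal W$ we have $y_j=(fK)_j\geq Z_j/2$, whatever the forces in
$B$. Since the row $u=K(i,\cdot)$ adds up to 1,
\[
\mathcal N(u)^2\leq Cb^2\sum_j\big[\,K(i,j)^2/Z_j+K(i,j)\,\mathbf 1_{j\in\mathcal W}\,\big].
\]
Let $\Theta$ be the supremum of $|\partial_i\partial_{i'}g|$ over $i,i'\in B$ and over all values of
the forces in $B$, the other forces being fixed. For any fixed polynomial $\Pi$ in the forces in $B$,
the Schwarz inequality and (\ref{e1}) yield
\begin{equation} \label{h4}
\av{|\Pi|\,\Theta}\leq Cb^2\av{Z|p|^2}\leq Cb^2\omega .
\end{equation}

Let $f^\circ$ be the load with the forces in $B$ set to 1, and $f^\bullet$ the load with those in
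$|n|_\infty\leq R$ set to 1. In what follows $n$ runs over this smaller cube. Up to errors of the
type (\ref{h4}), we have $g(f)-g(f^\bullet)=\sum_n(f_n-1)\,\partial_ng(f^\circ)$ and
$\partial_ng(f)=\partial_ng(f^\circ)$. Now $f^\bullet$ is independent of $f_0$, and $f^\circ$ is
independent of the collection of the $f_n$. Hence
\begin{align*}
\av{(f_0-1)\,G}&=\sum_nA_n\av{\partial_ng(f^\circ)}+O(b^2\omega),\\
\av{\nu_n\,G}=\av{f_n\,\partial_ng(f)}&=\av{\partial_ng(f^\circ)}+O(b^2\omega),
\end{align*}
where the first equality of the last line comes from differentiating the Poisson weight of
$\eta_n$. We eliminate $g$ and take the supremum over $G$, with the result
\begin{equation} \label{h5}
\Big\|\hat f_i-1-\sum_nA_n\hat\nu_{i+n}\Big\|_1\leq Cb^2\omega .
\end{equation}

Let $X$ be the average of the variable in (\ref{h5}) with the weights $\bar w_i$. It obeys the same
bound, and $\|X\|_4\leq C(b\omega)^{1/2}$ by (\ref{a7}). So
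$\|X\|_2\leq\|X\|_1^{1/3}\|X\|_4^{2/3}\leq Cb\,\omega^{2/3}$. Replacing $\hat\nu_{i+n}$ by $\hat\nu_i$
in $X$ costs only $C(b\omega/l)^{1/2}$. For $c\leq l^{1/12}$ both errors are negligible after
division by $\kappa+c$. In that range we may thus replace $\hat f-1$ by $\sigma^2\hat\nu$ in
(\ref{h1}). For $c>l^{1/12}$ we may omit the first term of (\ref{h1}) altogether, since its norm is
at most $C\omega^{1/2}$.

Put $a_c=a$ in the first range and $a_c=-1$ in the second. With (\ref{h2}) we have found
$\hat U\doteq a_cT\hat\nu'/(\kappa+c)$. The definitions (\ref{f1}) give
$\hat\nu'=\kappa(m'-1)-c\hat\rho'$, and (\ref{g7}) then closes the equation:
\begin{equation} \label{h6}
(1+t\,a_cT)\,\hat U\doteq(1-t)\,a_c\,T(m'-1).
\end{equation}

\section{Relaxation of the entire layer} \label{layer}

We solve (\ref{h6}) by the spectral decomposition of translation invariant fields. For $a_c=-1$ the
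operator on the left is nearly singular at $k=0$, so we treat $|k|\leq l^{-1/2-\delta}$ separately,
with a small $\delta>0$. The conditional average commutes with translations, and hence with spectral
projections. These wave vectors therefore contribute no more to $\av{\hat U_0^2}$ than to
$\av{U_0^2}$. As $U$ is centered and has a structure factor below $C/b$, their contribution is
$O(\Omega l^{-D\delta})$.

For the other $k$ we have $1+ta_c|\lambda|^{2l}\geq1-|\lambda|^{2l}\geq l^{-2\delta}/C$. If $\delta$ is
small enough we can divide (\ref{h6}) by this multiplier and the error stays negligible. For
$c\leq l^{1/12}$ we then insert the structure factor (\ref{g6}), whose error term contributes
$O(\Omega l^{4\delta-1/2})$. By (\ref{g7}) the result is
\begin{equation} \label{i1}
J_l(c)=\frac{(1-t)^2}{2\kappa}\int_k\frac{t\,\tau^2}{1+t\tau}
+O\Big(\frac{\omega\,l^{-\epsilon}}{1+c}\Big).
\end{equation}
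We have put the small $k$ back into the integral. Since $1+t\tau\geq1-t$ and $1-t\leq C/b$, this costs
only $O(\Omega l^{-D\delta})$. For $c>l^{1/12}$, the larger $k$ contribute at most
$C\omega l^{4\delta}/b^2$ to the mean square of the solution of (\ref{h6}) without its error term,
and likewise to the first term of (\ref{i1}). This lies within the error of (\ref{i1}), which
therefore holds for all $c$.

We integrate (\ref{i1}) over $c\leq l^N$, which multiplies the error by a factor of order $\log l$.
In the Appendix we show that $J_l(c)\leq Cc^{-1-\epsilon}$ uniformly in $l$, so for a large fixed
$N$ the remaining $c$ do not matter in (\ref{f2}). Neither do they in the first term of (\ref{i1}).
There we have $(1-t)^2dc/\kappa=dt$ and $1+t\tau\geq(1-t)^{3/4}(1-|\lambda|^2)^{1/4}$, which bounds
their contribution by $Cl^{-N/4}$. Finally
\[
\int_0^1dt\,\frac{t\,\tau^2}{1+t\tau}=\tau-\log(1+\tau),
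\]
and this proves (\ref{a5}).

To obtain (\ref{a6}) we rescale $k$ by $\sqrt l$. The integrand of (\ref{a5}) increases with
$|\lambda|^{2l}\leq e^{-lk^2/C}$, so dominated convergence applies, and one uses
\[
\pi^{-D/2}\int_{\mathbb R^D}dk\,\log\big(1+ae^{-k^2}\big)=-\mathrm{Li}_{D/2+1}(-a).
\]
The flat load has $a=-1$. For the uniform $q$ distribution $\det\Sigma$ equals $1/4$ in the
triangular packing and $1/27$ in the fcc packing, so that
\begin{equation} \label{i2}
s_l\simeq\frac{\zeta(3/2)-1}{2\sqrt{\pi l}}\quad\mbox{(triangular)},\qquad
s_l\simeq\frac{3\sqrt3}{8\pi l}\Big(\frac{\pi^2}{6}-1\Big)\quad\mbox{(fcc)}.
\end{equation}

We can now say how many beads one must inspect to notice that a layer is not yet stationary. By
(\ref{f4}) and Pinsker's inequality, the total variation distance between $P_l$ and $P^*$ on any set
$\Lambda$ is at most
\begin{equation} \label{i3}
\big(|\Lambda|\,s_l/2\big)^{1/2}\leq C\,\big(|\Lambda|\,l^{(1-d)/2}\big)^{1/2}.
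\end{equation}
It tends to zero for any $o(l^{(d-1)/2})$ beads, however they are placed.

Conversely, let $a\neq0$ and let $\Lambda$ be a cube whose side is at least a fixed multiple of
$\sqrt l$. Consider $X=|\Lambda|^{-1/2}\sum_{j\in\Lambda}(f'_j-1)$. By (\ref{c2}) its variance differs
from the stationary one by
\[
\frac{a}{\kappa|\Lambda|}\sum_{j,j'\in\Lambda}T_{j-j'}+O(l^{-1/2}).
\]
This stays away from zero, by the central limit theorem for the kernel $T$. The fourth moment of $X$
is bounded in both states, by (\ref{c1}), (\ref{e3}) and Burkholder's inequality. So the total
variation distance stays away from zero as well. For cubes and $a\neq0$, the distance thus vanishes
if and only if $|\Lambda|=o(l^{(d-1)/2})$.

\section{Discussion}

The power $l^{(1-d)/2}$, found in \cite{svl} for the second moments, governs the joint distribution
of all forces in a layer. To leading order the layer retains a single number from the load, namely
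$\sigma^2$. The integral in (\ref{a5}) is the relative entropy per site of two Gaussian fields, with
structure factors $(1+\tau)/\kappa$ and $1/\kappa$. The individual forces are far from Gaussian, but
all the remaining information sits in the long--wavelength fluctuations.

The slowest mode alone does not give the amplitude. For $|a|\leq1$ the numerator of (\ref{a6}) is
\[
a+\mathrm{Li}_{(d+1)/2}(-a)=\sum_{n\geq2}\frac{(-a)^n}{n^{(d+1)/2}} .
\]
An expansion of the entropy to second order in the pair correlations keeps only the term $n=2$. All
the other terms come with the same power of $l$, because the correlations spread as fast as they
weaken. For a flat load the term $n=2$ accounts for about 22\% of $s_l$ in the triangular packing
and 39\% in the fcc packing.

For a fixed number of beads the slowest mode does suffice, and (\ref{d2}) gives it for all
non--critical $q$ distributions, although their stationary states are in general correlated
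\cite{svl2} and not known explicitly. An amplitude set by the mismatch between initial and stationary
fluctuations is what fluctuating hydrodynamics leads one to expect \cite{lux}.

Our calculation of the entropy uses the Dirichlet form in an essential way, through the reversal of
Section \ref{rev} and the law (\ref{g2}). We have not shown that it extends to other $q$
distributions. Nor have we optimized $\epsilon$. For a load tuned to $a=0$, Eq.\ (\ref{a5}) shows
that the entropy decays with a strictly faster power, but it leaves that power undetermined.

\appendix
\section{High Tracer Densities} \label{app}

We show that $J_l(c)\leq Cc^{-1-\epsilon}$ for all $c\geq1$ and $l\geq1$. Fix $0<\theta\leq1/2$ with
$\theta<\min_\alpha\kappa_\alpha$ and $\av{f_0^{-\theta}}<\infty$. By (\ref{e3}) this moment is bounded
in all layers. The Poisson weights give $\av{1/m'_0\mid f'_0}\leq C/f'_0$, so also
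$\av{(m'_0)^{-\theta}}\leq C$.

Since $L(x,y)\leq(x-y)^2/y$, we have $J_l\leq\av{Y^2}/b$, with $Y=\hat\rho'_0\sqrt{b/m'_0}$. All moments
of $Y$ are bounded, by (\ref{g1}). Two applications of the Schwarz inequality give
\[
\av{Y^2}\leq C\av{|Y|^\theta}^{1/2}\leq C\big(b^{1/2}\|\hat\rho'_0\|_1\big)^{\theta/2}.
\]
In view of (\ref{f1}) it is therefore enough to prove $\|\hat\nu'_0\|_1\leq Cc^{1/2-\epsilon}$. With $G$
and $\bar G$ as in Section \ref{closed}, we have to bound
$\av{\nu'_0G}=\av{f'_0\,\partial_0\bar G(f')}$. We do so by spreading the derivative over a row of
beads, using the randomness of the last layer of $q$'s.

Choose $\alpha\neq\alpha'$. Let $y_0,\ldots,y_M$ be the forces on the beads $n(\alpha'-\alpha)$ of layer
$l$, let $F$ be their sum, and write $\partial_n$ for $\partial/\partial y_n$. Then
\begin{equation} \label{A1}
y_0\,\partial_0=\frac{y_0}{F}\sum_{n=0}^My_n\partial_n+\sum_{n=1}^M\beta_n(\partial_{n-1}-\partial_n),
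\qquad\beta_n=\frac{y_0}{F}\sum_{n'\geq n}y_{n'} .
\end{equation}
Note that $0\leq\beta_n\leq y_0$ and $|(\partial_{n-1}-\partial_n)\beta_n|\leq1$.

The beads $n-1$ and $n$ of the row support a common bead, through its contacts $\alpha$ and $\alpha'$.
Call the two contact forces $\Phi_nx_n$ and $\Phi_n(1-x_n)$. The $x_n$ have densities proportional to
$x^{\kappa_\alpha-1}(1-x)^{\kappa_{\alpha'}-1}$. They are independent of each other, of the $\Phi_n$
and of all other contact forces. On functions of the forces in layer $l$ one has
$\partial/\partial x_n=\Phi_n(\partial_{n-1}-\partial_n)$. For $0<\delta\leq1$ we introduce the cutoff
\[
\chi=\prod_{n=1}^M\min\big(1,\ \Phi_nx_n(1-x_n)/\delta\big),
\]
and split the average into three parts.

The part with the factor $1-\chi$ is at most $C(cM\delta^\theta)^{1/2}$. Indeed
$|y_0\partial_0\bar G|\leq(cy_0)^{1/2}$ by (\ref{h3}), and the negative moments give
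$\Prob(\chi\neq1)\leq CM\delta^\theta$.

In the part with the factor $\chi$ we insert (\ref{A1}). By (\ref{h3}) its first term contributes at
most $c^{1/2}\av{y_0F^{-1/2}}\leq c^{1/2}\av{y_0/F}^{1/2}$. The sum $F$ has mean $M+1$ and, as $S_l$ is
bounded, a variance below $CM$. So $\av{y_0/F}\leq2/M+\Prob(F<M/2)\leq C/M$.

In the second term of (\ref{A1}) we integrate by parts in $x_n$. The cutoff removes the boundary terms.
The derivatives of $\chi$, of $\beta_n$ and of the density of $x_n$ leave an integrand bounded by
$C(1+y_0/\delta)$. The sum over $n$ thus contributes at most $CM/\delta$.

Taking the supremum over $G$ we arrive at
\begin{equation} \label{A2}
\|\hat\nu'_0\|_1\leq C\big[\,(cM\delta^\theta)^{1/2}+(c/M)^{1/2}+M/\delta\,\big].
\end{equation}
For $\delta=c^{-1/4}$ and $M=\lceil c^{\theta/8}\rceil$ this is at most $Cc^{1/2-\theta/16}$, which is
the required bound.

\end{document}
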